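# The instanton on $S^4_q$ as two monopoles: a short proof of the Dąbrowski–Landi–Masuda theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dąbrowski, Landi and Masuda constructed an instanton projection $e$ over the quantum sphere $S^4_q$. They computed $\mathrm{ch}_1(e)$ and $\mathrm{ch}_2(e)$ and showed that, for $q\ne\pm1$, both are nonzero and form a $(b,B)$-cycle. We give a short, self-contained proof. After two basis vectors are exchanged, $2e-1$ consists of two monopole matrices of opposite sign, coupled by one generator. A single $2\times2$ trace identity, used twice, then gives both components, including a one-line formula for $\mathrm{ch}_2(e)$. We also show that for $q\neq\pm1$ the cycle is not a boundary over the polynomial algebra.

## 1. The theorem

Let $q\in\mathbb R$. Let $\mathcal A_q$ be the unital $*$-algebra generated by $\alpha$, $\beta$ and a central element $z=z^*$, with relations

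$$
\begin{gathered}
\beta\alpha=q\alpha\beta,\qquad \beta^*\alpha=q\alpha\beta^*,\qquad \beta\beta^*=\beta^*\beta,\\
\alpha^*\alpha+q^2\beta^*\beta+z^2=1,\qquad \alpha\alpha^*+\beta\beta^*+z^2=1 .
\end{gathered}\tag{1}
$$

Let $A$ be either $\mathcal A_q$ or its universal $C^*$-algebra. The instanton of [DLM] is

$$
e=\frac12\begin{pmatrix}
1+z&0&\alpha&\beta\\
0&1+z&-q\beta^*&\alpha^*\\
\alpha^*&-q\beta&1-z&0\\
\beta^*&\alpha&0&1-z
\end{pmatrix}\in \mathrm{Mat}_4(A).
$$

**Chains.** Put $\bar A=A/\mathbb C1$ and $C_m=A\otimes\bar A^{\otimes m}$. The standard operators are

$$
\begin{aligned}
b(a_0\otimes\dots\otimes a_m)&=\sum_{j=0}^{m-1}(-1)^j a_0\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes a_m+(-1)^m a_ma_0\otimes a_1\otimes\dots\otimes a_{m-1},\\
B(a_0\otimes\dots\otimes a_m)&=\sum_{j=0}^m(-1)^{mj}\,1\otimes a_j\otimes\dots\otimes a_m\otimes a_0\otimes\dots\otimes a_{j-1}.
\end{aligned}
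$$

The components of the Chern–Connes character are

$$
\mathrm{ch}_n(e)=\sum\,(e-\tfrac12)_{i_0i_1}\otimes e_{i_1i_2}\otimes\dots\otimes e_{i_{2n}i_0}\in C_{2n}.
$$

**Words.** Let $T$ be the free algebra on the five letters $z,\alpha,\alpha^*,\beta,\beta^*$. A word $x_0x_1\cdots x_m\in T$ also denotes the chain $x_0\otimes x_1\otimes\dots\otimes x_m$. We use three linear operations.

* $N$ sends a word of length $m$ to the sum of its $m$ cyclic rotations.
* The prime denotes the endomorphism of $T$ that multiplies $\beta$ and $\beta^*$ by $q$ and fixes the other letters.
* $I$ inserts $\alpha^*$ into a word of length three:
$$I(xyw)=\alpha^*xyw-x'\alpha^*yw+x'y'\alpha^*w-x'y'w'\alpha^*.$$

Define three elements of $T$:

$$
\begin{aligned}
\omega&=N\big(\beta(\beta^*z-z\beta^*)\big),\\
\mu&=\beta(\beta^*z^3-z\beta^*z^2+z^2\beta^*z-z^3\beta^*),\\
\nu&=\beta\beta^*\beta(\beta^*z-z\beta^*).
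\end{aligned}
$$

Thus $\omega$ is the alternating sum of the six orderings of $z,\beta,\beta^*$.

**Theorem 1** (Dąbrowski–Landi–Masuda). *For every real $q$ the following hold.*

*(a) $e=e^*=e^2$.*

*(b) $\mathrm{ch}_0(e)=0$, and*
$$
\mathrm{ch}_1(e)=\frac{1-q^2}{8}\,\omega,\qquad
\mathrm{ch}_2(e)=\frac1{32}\,N\Big(\alpha I(\omega)+(1-q^2)\mu+(1-q^4)\nu\Big).\tag{2}
$$

*(c) $\mathrm{ch}_1(e)\ne0$ if and only if $q\neq\pm1$. The chain $\mathrm{ch}_2(e)$ is never zero.*

*(d) For all $n\ge0$,*
$$
b\,\mathrm{ch}_{n+1}(e)=\tfrac12\big(1\otimes \mathrm{ch}_n(e)\big)=\tfrac1{4n+2}\,B\,\mathrm{ch}_n(e).
$$
*In particular $b\,\mathrm{ch}_1(e)=0$ and $b\,\mathrm{ch}_2(e)=\frac{1-q^2}{16}(1\otimes\omega)$. The chains $(-1)^n\frac{(2n)!}{n!}\mathrm{ch}_n(e)$ form a cycle for $b+B$.*

In [DLM] the components are defined only up to normalization, and $B$ is rescaled. Their equation $b\,\mathrm{ch}_2=B\,\mathrm{ch}_1$ must be read up to such a constant, and (d) supplies the constants. Our values of $\mathrm{ch}_1$, $\mathrm{ch}_2$ and $b\,\mathrm{ch}_2$ are exactly theirs. The appendix rewrites (2) in their form.

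## 2. Previous proofs, and what is new

**Previous work.** The original proof [DLM] is a direct computation. The formula for $\mathrm{ch}_2(e)$ occupies five long displays, and the cycle identity is checked by computing 750 terms. Nonvanishing rests on a monomial basis of the algebra, which is stated without proof. Dąbrowski and Landi [DL] extend the result to complex $q$ by the same computation.

Two shortcuts are known.

1. The cycle identity holds for every idempotent [GS; L, §8.3], so the 750 terms can be avoided.
2. Brzeziński and Gonera [BG] use the splitting
$$2e-1=\begin{pmatrix}z&U\\U^*&-z\end{pmatrix},\qquad U=\begin{pmatrix}\alpha&\beta\\-q\beta^*&\alpha^*\end{pmatrix}.$$
This reduces (a) to $UU^*=U^*U=1-z^2$. It also expresses $\mathrm{ch}_1(e)$ as 24 terms in $z$ and the entries of $U$ and $U^*$, which one then collects.

These shortcuts, together with [DLM], give the simplest earlier proof that I know. They leave the longest part, the formula for $\mathrm{ch}_2(e)$, to an expansion in matrix entries. Done from the definition, this expansion has 244 monomials, which for generic $q$ reduce to 150.

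**What is new.** We split the matrix differently, so that:

* the off-diagonal block is a single letter;
* the diagonal blocks are traceless, and each is the other up to sign and rescaling of $\beta,\beta^*$;
* each diagonal block has the same shape as the whole matrix.

One short lemma, applied twice, then gives $\mathrm{ch}_1(e)$ and $\mathrm{ch}_2(e)$ in final form, with no expansion in matrix entries. It also explains the factors $1-q^2$ and $1-q^4$. Nonvanishing needs only the linear independence of six elements, which we prove, and no basis theorem. I have not found this derivation or the closed formula for $\mathrm{ch}_2(e)$ in the literature. The same applies to Proposition 2, which goes beyond the statements about chains in [DLM].

**Borrowed ideas.** Our block shape is that of the classical recursion for Bott projections. Deformed versions were used for other quantum spheres by Hawkins and Landi [HL] and, with a scaling automorphism like our prime, by Bonechi, Ciccoli and Tarlini [BCT]. Those papers use the recursion to compute $\mathrm{ch}_0$. The operators in Step 3 are Woronowicz's [W], as in [DLM]. Step 4 is the standard argument for shortcut 1.

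## 3. Proof of Theorem 1

### Step 1. The splitting, and part (a)

Exchange the second and fourth basis vectors of $\mathbb C^4$. This affects neither (a) nor the chains $\mathrm{ch}_n(e)$. The matrix $F=2e-1$ becomes

$$
F=\begin{pmatrix}P&\alpha\\ \alpha^*&-P'\end{pmatrix},\qquad
P=\begin{pmatrix}z&\beta\\ \beta^*&-z\end{pmatrix},\qquad
P'=\begin{pmatrix}z&q\beta\\ q\beta^*&-z\end{pmatrix}.
$$

Here $\alpha$ stands for $\alpha$ times the $2\times 2$ identity matrix. On the ordinary 2-sphere, $\frac12(1+P)$ would be the monopole projection.

Clearly $F=F^*$. Over $A$, the first line of (1) and the centrality of $z$ give

$$
P\alpha=\alpha P',\qquad P^2=z^2+\beta\beta^*,\qquad P'^2=z^2+q^2\beta^*\beta .
$$

The first equation and its adjoint say that the off-diagonal blocks of $F^2$ vanish. The diagonal blocks $P^2+\alpha\alpha^*$ and $P'^2+\alpha^*\alpha$ equal $1$ by the second line of (1). So $F^2=1$, which proves (a).

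### Step 2. Part (b)

*In this step all products are taken in $T$.* Put

$$t_m=\operatorname{tr}F^m=\sum F_{i_1i_2}\otimes\dots\otimes F_{i_mi_1}.$$

Since $e-\frac12=\frac12F$ and scalars vanish in $\bar A$, we have

$$\mathrm{ch}_n(e)=2^{-2n-1}\,t_{2n+1}.\tag{3}$$

**Lemma.** *Let $X,Y$ be square matrices of the same size whose entries are linear combinations of letters. Let $a\in\{\alpha,\beta\}$ and $M=\begin{pmatrix}X&a\\a^*&-Y\end{pmatrix}$. Then*

$$
\begin{aligned}
\operatorname{tr}M^3&=\operatorname{tr}(X^3-Y^3)+N\operatorname{tr}\big(a(a^*X-Ya^*)\big),\\
\operatorname{tr}M^5&=\operatorname{tr}(X^5-Y^5)+N\operatorname{tr}\big(a(a^*X^3-Ya^*X^2+Y^2a^*X-Y^3a^*)\big)\\
&\qquad+N\operatorname{tr}\big(aa^*a(a^*X-Ya^*)\big).
\end{aligned}
$$

*Proof.* Index the blocks of $M$ by $0$ and $1$. Then $\operatorname{tr}M^m$ is the sum of $\operatorname{tr}(M_{i_1i_2}\cdots M_{i_mi_1})$ over all binary strings $i_1\dots i_m$. Rotating the string rotates the words in its trace. For $m=3,5$, the two constant strings give $\operatorname{tr}(X^m-Y^m)$. Every other string has $m$ distinct rotations, since $m$ is prime. Up to rotation these strings are

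$$010,\ 011\qquad\text{and}\qquad 01000,\ 01100,\ 01110,\ 01111,\ 01010,\ 01011 .$$

They give the remaining terms, in the order written. ∎

Apply the lemma first to $P$, with $X=Y=z$ and $a=\beta$. It reads

$$\operatorname{tr}P^3=\omega,\qquad \operatorname{tr}P^5=N(\mu+\nu).$$

Applying the prime gives

$$\operatorname{tr}P'^3=q^2\omega,\qquad \operatorname{tr}P'^5=N(q^2\mu+q^4\nu).$$

Now apply the lemma to $F$, with $X=P$, $Y=P'$ and $a=\alpha$. The last term of each formula vanishes, because $\operatorname{tr}P=\operatorname{tr}P'=0$. By the definition of $I$, the middle trace in the second formula is

$$\alpha\sum_{i,j,k} I(P_{ij}P_{jk}P_{ki})=\alpha I(\operatorname{tr}P^3)=\alpha I(\omega).$$

Hence

$$
t_1=0,\qquad t_3=(1-q^2)\,\omega,\qquad t_5=N\big(\alpha I(\omega)+(1-q^2)\mu+(1-q^4)\nu\big).
$$

By (3), this is (b).

### Step 3. Part (c)

The word $z\beta\beta^*$ has coefficient $1$ in $\omega$, and the word $\alpha\alpha^*z\beta\beta^*$ has coefficient $1$ in $t_5$. So it suffices to show that $1,z,\alpha,\alpha^*,\beta,\beta^*$ are linearly independent in $A$. Distinct words of the same length are then linearly independent chains.

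The change of generators $(\alpha,\beta,z)\mapsto(\alpha^*,q\beta,z)$ identifies the algebras for $q\ne0$ and $1/q$. We may therefore assume $|q|\le1$. On a Hilbert space with orthonormal basis $\psi_0,\psi_1,\dots$, put

$$K\psi_n=q^n\psi_n,\qquad S\psi_n=\sqrt{1-q^{2n+2}}\;\psi_{n+1},$$

with $q^0=1$. Then $KS=qSK$ and $S^*S+q^2K^2=SS^*+K^2=1$. Let $(\lambda,h)\in\mathbb C\times\mathbb R$ lie on the sphere $|\lambda|^2+h^2=1$. Both assignments

$$(\alpha,\beta,z)\mapsto(\lambda,0,h),\qquad (\alpha,\beta,z)\mapsto(|\lambda|S,\ \lambda K,\ h)\tag{4}$$

satisfy (1), so they define representations of $A$.

Suppose that $k_0+k_1z+k_2\alpha+k_3\alpha^*+k_4\beta+k_5\beta^*=0$. The functions $1,h,\lambda,\bar\lambda$ are linearly independent on the sphere. The first family in (4) therefore gives $k_0=k_1=k_2=k_3=0$. The second then gives $k_4=k_5=0$, since $K\ne0$.

### Step 4. Part (d)

Each of the terms defining $b\,t_{2n+3}$ multiplies two cyclically adjacent factors $F$, and $F^2=1$ over $A$. The first and last terms both have sign $+$ and equal $1\otimes t_{2n+1}$. Every other term has a scalar in a factor $\bar A$, so it vanishes. Thus

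$$b\,t_{2n+3}=2\,(1\otimes t_{2n+1}).$$

The tensor $t_{2n+1}$ is invariant under rotation, and all signs in $B$ are $+$ in even degree. Thus

$$B\,t_{2n+1}=(2n+1)(1\otimes t_{2n+1}).$$

With (3), these are the identities in (d). The ratio of consecutive coefficients $(-1)^n(2n)!/n!$ is $-(4n+2)$, so the normalized chains form a cycle. This completes the proof of Theorem 1. ∎

## 4. A complement: the cycle is not a boundary

Theorem 1(c), like [DLM], concerns chains. Over the polynomial algebra, the representations (4) also detect their homology classes. This section is not needed for Theorem 1. The functional below is a suspended analogue of the cyclic 1-cocycles on $SU_q(2)$ studied in [MNW] and [C, §8].

**Proposition 2.** *Let $A=\mathcal A_q$ and $q\ne\pm1$. Then $\mathrm{ch}_1(e)\notin bC_3+BC_1$. Consequently $\mathrm{ch}_1(e)$ is nonzero in $HH_2(\mathcal A_q)$, and the cycle of Theorem 1(d), truncated at degree $2n$, is nonzero in $HC_{2n}(\mathcal A_q)$ for every $n\ge1$.*

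*Proof.* The change of generators in Step 3 only rescales $\omega$, so we may assume $|q|<1$. Then $K$ is of trace class.

In the second family in (4), put $h=\cos s$ and $\lambda=e^{i\theta}\sin s$. Each $a\in A$ becomes an operator-valued trigonometric polynomial in $(s,\theta)\in[0,\pi]\times[0,2\pi]$. Among the generators, only $\beta$ and $\beta^*$ depend on $\theta$. So every term of $\partial_\theta a$ contains a factor $K\sin s$. It is therefore of trace class and vanishes at $s=0,\pi$. Hence

$$\varphi(a_0\otimes a_1\otimes a_2)=\operatorname{Tr}\int a_0\,da_1\wedge da_2$$

is a well-defined functional on $C_2$.

By the Leibniz rule,

$$\varphi\big(b(a_0\otimes a_1\otimes a_2\otimes a_3)\big)=\operatorname{Tr}\int[\,a_0\,da_1\wedge da_2,\ a_3\,]=0 .$$

Also $\varphi\circ B=0$, because

$$\int da_1\wedge da_2=\iint\big(\partial_s(a_1\partial_\theta a_2)-\partial_\theta(a_1\partial_s a_2)\big)\,ds\,d\theta=0 .$$

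Finally, the integrand for $\omega$ is

$$2K^2\,(h\,d\lambda\wedge d\bar\lambda+\lambda\,d\bar\lambda\wedge dh+\bar\lambda\,dh\wedge d\lambda)=-4i\,K^2\sin s\;ds\wedge d\theta .$$

Since $\operatorname{Tr}K^2=(1-q^2)^{-1}$, we obtain

$$\varphi(\mathrm{ch}_1(e))=\frac{1-q^2}{8}\cdot\frac{-16\pi i}{1-q^2}=-2\pi i\neq0 .$$

The degree-two component of any $(b+B)$-boundary lies in $bC_3+BC_1$, so the remaining assertions follow. ∎

## Appendix. Comparison with the printed formula

This appendix only translates notation. In [DLM] the result is sorted by first letter, as $32\,\mathrm{ch}_2(e)=\sum_x x\,c_x$. To read $c_x$ from (2), rotate each word under $N$ so that an occurrence of $x$ comes first, and delete that letter. All products below are in $T$, and $[u,v]=uv-vu$.

First, $c_\alpha=I(\omega)$. Since $\omega$ is invariant under rotation, $c_{\alpha^*}$ is the image of $\omega$ under

$$xyw\mapsto xyw\alpha-xy\alpha w'+x\alpha y'w'-\alpha x'y'w'.$$

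Next let $(x,u,v)$ be a rotation of $(z,\beta,\beta^*)$. Write $x'=q_xx$ and $\kappa=\alpha\alpha^*-q^2\alpha^*\alpha$. The twelve words of $\alpha I(xuv+uvx+vxu)$ contribute

$$
g_x(u,v)=\kappa uv+uv\kappa+(u\alpha-\alpha u')(\alpha^*v-v'\alpha^*)-q_x(\alpha^*u-u'\alpha^*)(v\alpha-\alpha v')
$$

to $c_x$. Therefore

$$c_x=g_x(u,v)-g_x(v,u)+(1-q^2)\mu_x+(1-q^4)\nu_x,$$

where the contributions of $\mu$ and $\nu$ are

$$
\begin{aligned}
\mu_z&=z^2[\beta,\beta^*]+z[\beta,\beta^*]z+[\beta,\beta^*]z^2+\beta z^2\beta^*-\beta^*z^2\beta\\
&\qquad-z(\beta z\beta^*-\beta^*z\beta)-(\beta z\beta^*-\beta^*z\beta)z,\\
\mu_\beta&=\beta^*z^3-z\beta^*z^2+z^2\beta^*z-z^3\beta^*,\\
\mu_{\beta^*}&=z^3\beta-z^2\beta z+z\beta z^2-\beta z^3,\\
\nu_z&=(\beta\beta^*)^2-(\beta^*\beta)^2,\\
\nu_\beta&=[\beta^*,z]\beta\beta^*+\beta^*\beta[\beta^*,z],\\
\nu_{\beta^*}&=[z,\beta]\beta^*\beta+\beta\beta^*[z,\beta].
\end{aligned}
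$$

These are the five tensors $c_z,c_\alpha,c_{\alpha^*},c_\beta,c_{\beta^*}$ of [DLM, §3].
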